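# Cache-Oblivious Persistence in Linear Space with Optimal Query Overhead

Claude

*Autonomous unpublished manuscript*

**Abstract.** A partially persistent data structure can be queried in any of its past states. We give a deterministic transformation that makes any cache-oblivious data structure partially persistent in linear space, with no loss in block size. Queries in the past are slowed by a factor $O(\log\log_B U+\log^* U)$, where $U$ is the size of the structure and $B$ is the block size. We prove that both terms are necessary for deterministic linear-space structures, however the history is encoded.

## 1 Introduction

We determine how much slower a query must become when cache-oblivious data structures are made partially persistent in linear space. We begin with the two notions involved and with what is known about combining them.

**Persistence.** An ordinary, or *ephemeral*, structure loses its old state when it is updated. A *partially persistent* one accepts updates in its newest version and queries in every version. Pointer structures of bounded in-degree can be made persistent with constant overhead [9]. To handle arbitrary structures one makes the memory array itself persistent. On the RAM this takes linear space and doubly logarithmic overhead [8], which is optimal (see [17]).

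**The cache-oblivious model.** Data moves in blocks of $B$ words between memory and a cache of $M$ words, and only these transfers are counted. A cache-oblivious algorithm [11] knows neither parameter. Its efficiency comes from how it arranges data in memory, so a persistent array must preserve locality at every scale at once.

**Previous persistence results for memory models.** Bender, Cole and Raman [3] gave a partially persistent cache-oblivious dictionary. The first general transformation is due to Davoodi, Fineman, Iacono and Özkan [7]. For $V$ writes to $U$ cells it uses $O(U^{\log 3}+V\log U)$ space, and it effectively shrinks the block size to $\beta=B^{(1-\epsilon)/\log 3}<B^{0.631}$. Ondráček and Mička [14] reduced the space to $O(U+V\log U)$, with slower writes.

For persistent search trees with optimal range queries, Afshani, Hamilton and Zeh [1] proved that superlinear space is necessary (see also [2]). Their bound concerns ranges of keys rather than ranges of array cells.

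**Our results.** Let
$$F=\log\log_B U+\log^* U,$$
and let $T(M,B)$ be the ephemeral cost of the operations in question. The table omits constant factors, including those in the cache size.

| | Space | Reads in the past | Writes |
|---|---|---|---|
| [7] | $U^{\log 3}+V\log U$ | $T\big(\frac{M\beta}{B\log_B U},\beta\big)\log_B U$ | $T\big(\frac{M\beta}{B},\beta\big)+\frac{V\log U}{\beta}$ |
| [14] | $U+V\log U$ | as in [7] | a polylogarithmic factor above [7] |
| This paper | $V$ | $T\big(\frac MF,B\big)\,F$ | $T(M,B)+\frac{V\log^2U}{B}$ |

Reads in the present have constant overhead. The read bounds are worst-case, and the write bound is amortized. For example, scanning $K$ cells of an old version costs $O(F(1+K/B))$, where the previous bound was $O((1+K/\beta)\log_B U)$.

The factor $F$ is optimal in linear space throughout the range of block sizes (Theorem 14). Its first term comes from predecessor search. Its second comes from serving many block sizes with one representation, and we prove it necessary without assuming that values are stored indivisibly.

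We do not claim that the write bound or the factor $F$ in the cache size is optimal. Our additive write term can exceed that of [7] when $B<\log^3U$, by at most a factor $\log U$. The factor $F$ is asymptotically larger than $\log_BU$ only when $\log_BU=o(\log^*U)$. Our constants are very large.

**Overview of methods.** As in [7], the history is a grid of addresses and times, which we cut into rectangles. Cutting whenever a rectangle collects too many writes charges each write at $\log U$ scales. We instead measure a rectangle by a power mean with exponent slightly below one. A charge is then accompanied by a loss of measure, and the total loss is linear. This is inspired by the stopping-time arguments and small exponents used for maximal functions in harmonic analysis (e.g. [6]).

One such decomposition takes care of all but a small fraction of each row. The remainder is cheap to cut, so the next decomposition can leave an exponentially smaller remainder. After $O(\log^*U)$ stages nothing is left.

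To search the result we shrink addresses and times together in the manner of van Emde Boas [18], an idea used by Chan [5] for point location on the RAM. Recent history is allocated with graded slack, as in packed-memory arrays [12, 4]. The lower bound uses random sampling of memory, as in [13, 15], and adds up what the samples reveal at different block sizes.

## 2 Preliminaries

**Primitives.** We use the interface of [7]. The array $A$ is initially zero. $\mathsf{Read}(i)$ returns $A[i]$, and $\mathsf{Write}(i,x)$ stores the word $x$ there. $\textsf{Persistent-Read}(v,i)$ returns $A_v[i]$, the content of cell $i$ after $v$ writes. The number of writes so far is $V$. The size of the address range used so far, rounded up to a power of two, is $U\ge2$. As in [7], $U=O(V)$.

**Runtime and space usage.** A word holds an address or a version number, and computation on $O(1)$ words is free. Space is the highest address used. We take $B\ge 2$ to be a power of two and assume $M\ge cB$, where $c$ denotes a sufficiently large constant. Binary mergesort then sorts $m$ words with $O(1+(m/B)\log m)$ transfers. Logarithms are binary, $\log^*$ is at least $1$, and $\log\log_BU$ abbreviates $\log(2+\log_BU)$.

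**Space-time.** Columns are addresses and rows are versions. A *node* is an aligned interval $I$ of columns whose width $|I|=2^{h(I)}$ is a power of two. The nodes form a binary tree in which $I$ has height $h(I)$.

## 3 Data Structure

Sections 3.1–3.3 treat a fixed grid with $n$ columns, $n$ a power of two, and $Q\ge\max(n,2)$ rows. The later sections apply them to a growing history.

### 3.1 Cutting space-time

A *cut* $(I,u)$ runs across $I$ between rows $u-1$ and $u$, and has weight $|I|$. Given a set of cuts, a *rectangle* of $I$ is a set $I\times e$, where $e$ is a maximal interval of rows not separated by a cut at $I$ or at an ancestor of $I$. A rectangle or an interval is *tall* if it has more than one row. A *mark* is a pair $(I,u)$ with a positive weight.

**Lemma 1.** *Let $W\ge10^4$ be an integer, and let marks of total weight $N$ be given. There are cuts of total weight at most $N/W$, and levels $\lambda(I,v)$ that are constant on each rectangle of $I$, such that:*

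*(a) The level is $0$ at the root. Within a row, it rises by between $0$ and $1$ from a node to a child.*

*(b) For all $I$, $v$ and $x>0$, at most $2^{-x}|I|$ columns $i\in I$ have $\lambda(i,v)\ge\lambda(I,v)+x$.*

*(c) Let $R=I\times e$ be a tall rectangle. Consider the marks $(J,u)$ with $J\subseteq I$ and the cuts $(J,u)$ with $J\subsetneq I$. Those with $u\in e$ and $\lambda(J,u)\le\lambda(R)+3W$ have total weight $O(W^5|I|)$.*

*Proof.* Put $p=W/(W+1)$, $\mu=W^3$, $\Lambda=W^5$ and $r=9W^2$. The power mean
$$\mathrm{pm}(x,y)=\big((x^p+y^p)/2\big)^{1/p}$$
is monotone, concave and homogeneous, and hence superadditive. Also $\max(x,y)\le4\,\mathrm{pm}(x,y)$.

Write $x,y=s(1\pm\eta)$ and $m=\mathrm{pm}(x,y)$. The binomial series gives $m\le s(1-p(1-p)\eta^2/2)\le s(1-\eta^2/(8W))$. Therefore
$$\tfrac12(x^2+y^2)-m^2=s^2\eta^2+(s+m)(s-m)\le10W\,s\,(s-m).\tag{1}$$

*First pass.* We choose sets $K_I$ of cut rows from the leaves upward. Let $w_I(e)$ be the weight of the marks $(I,u)$ with $u\in e$. For a node with children $I_1,I_2$, define
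$$g_I(e)=\frac{w_I(e)}{|I|}+\mathrm{pm}\big(f_{I_1}(e),f_{I_2}(e)\big),\qquad f_I(e)=|K_I\cap e|+\sum_{e'}g_I(e').$$
Here $e'$ ranges over the *parts* into which $K_I$ divides $e$. At a leaf the mean is omitted. By induction both functions are superadditive on adjacent intervals, and so they are monotone.

To choose $K_I$, partition the rows into intervals called *atoms*, such that tall atoms have $g_I\le\mu$ and the union of two adjacent atoms has $g_I>\mu$. One can start from single rows and merge neighbors while possible. An interval $e$ contains at most $2g_I(e)/\mu+1$ atoms and meets at most two more.

A *run* is a union of at most $r$ consecutive atoms. It is *profitable* if its $g_I$-value exceeds the sum of those of its atoms by at least $50W^3$. Choose a maximal family of disjoint profitable runs, and let $K_I$ consist of the boundaries of their atoms.

Each chosen run contributes at most $r+1$ cuts, and $50W^3\ge(4W+1)(r+1)$. So for the interval $E$ of all rows,
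$$|I|f_I(E)+4W|I||K_I|\le|I|g_I(E)\le w_I(E)+|I_1|f_{I_1}(E)+|I_2|f_{I_2}(E).$$
Summing over the tree shows that first-pass cuts weigh at most $N/(4W)$, and that $n\,g_{\rm root}(E)\le N$.

*Second pass.* We add cuts from the root downward. Cut the root at all its atom boundaries, which adds weight at most $2N/\mu$. Given a rectangle $I\times e$ and a child $J$, call a part $e'$ of $e$ under $K_J$ *overfull* if it is tall and $g_J(e')>\Lambda$. Cut each overfull part at all atom boundaries of $J$ inside it.

Every tall rectangle now has $g\le\Lambda$, and the tall pieces of an overfull part have $g\le\mu$.

An overfull part satisfies $g_J(e')\le f_J(e)\le4\Lambda$, so it meets between $2$ and $r$ atoms. None of them belongs to a chosen run, because $K_J$ does not divide $e'$. By maximality their union is not profitable. At most two of these atoms are only partly covered by $e'$, and those are tall. Hence
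$$g_J(e')-\sum_{\text{pieces }e''}g_J(e'')\le50W^3+2\mu=52W^3.\tag{2}$$

*Weight of the cuts.* Let $Z$ be the sum of $|J|$ over all overfull parts. Define the *loss* of a rectangle $I\times e$ as $|I|(s-m)$, where $s$ and $m$ are the arithmetic and power means of $f_{I_1}(e)$ and $f_{I_2}(e)$. Then
$$|I|g_I(e)+\mathrm{loss}=w_I(e)+|I_1|f_{I_1}(e)+|I_2|f_{I_2}(e).$$
Sum this over all rectangles and expand $f$. The $g$-terms below the root cancel, up to the differences in (2). The total loss is therefore at most $N+N/(4W)+52W^3Z$.

Give each tall rectangle the *energy* $|I|g_I(e)^2$. The energies at the root sum to at most $\mu N$. For a tall rectangle $s\le4\Lambda$, so (1) gives
$$|I_1|f_{I_1}(e)^2+|I_2|f_{I_2}(e)^2\le|I|g_I(e)^2+40W\Lambda\cdot\mathrm{loss}.$$
The left side is at least the sum of $|J|g_J(e')^2$ over the parts in both children. For an overfull part, this term exceeds the energy of its tall pieces by at least $|J|\,g_J(e')(g_J(e')-\mu)\ge|J|\Lambda^2/2$. Summing over all tall rectangles,
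$$Z\Lambda^2/2\le\mu N+40W\Lambda\,(2N+52W^3Z).$$
Since $2080/W<1/4$, it follows that $Z\le324N/W^4$. All cuts together weigh at most
$$N/(4W)+2N/\mu+rZ\le N/W.$$

*Levels.* Let $\ell=0$ at the root. For a rectangle $I\times e$, a child $J$ and a row $v\in e$, let
$$\ell(J,v)=\ell(I,v)+p\log\frac{f_J(e)}{\mathrm{pm}(f_{I_1}(e),f_{I_2}(e))},$$
or $-\infty$ if $f_J(e)=0$. Let $\lambda(I,v)$ be the maximum of $\ell(\cdot,v)$ over $I$ and its ancestors.

The average of $2^\ell$ over two children is at most its value at their parent. This gives (a). It also shows that the maximal nodes $J\subseteq I$ with $\ell(J,v)\ge\lambda(I,v)+x$ have total width at most $2^{-x}|I|$, which is (b).

For (c), assume $g(R)>0$, since otherwise there is nothing to count. By the definition of $\ell$, if a part or rectangle $R''$ lies inside a rectangle $R'$ of a proper ancestor, then
$$g(R'')\le g(R')\,2^{(\ell(R'')-\ell(R'))/p}.\tag{3}$$
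Every rectangle containing $R$ is tall. Using the one where the maximum defining $\lambda(R)$ is attained, we get
$$g(R)\le\Lambda\,2^{(\ell(R)-\lambda(R))/p}.\tag{4}$$
Put $\omega=2^{(\lambda(R)-\ell)/W}$, with $\lambda(R)$ fixed. Since $1/W\le1/p$, (4) gives $\omega(R)g(R)\le\Lambda$. Everything counted in (c) has $\omega\ge1/8$.

Because $p/W=1-p$, every rectangle $I'\times d$ with $g>0$ satisfies
$$\omega(I',d)\,|I'|\,g_{I'}(d)=\omega(I',d)\,w_{I'}(d)+\sum_J\omega(J,d)\,|J|\,f_J(d),$$
where $J$ ranges over the children with $f_J(d)>0$. Expand this identity downward from $R$, using superadditivity at second-pass cuts.

Expanding all the way shows that the marks and first-pass cuts counted in (c) weigh at most $8\Lambda|I|$. We can instead stop at any family of non-nested overfull parts with $\lambda\le\lambda(R)+3W$. This shows that such a family has total width at most $8|I|$.

By (3) and (4), overfull parts below $R$ have $\ell>\lambda(R)$. By (3), $\ell$ increases by at least $p\log(\Lambda/\mu)\ge1$ from an overfull part to one nested in it. So the relevant overfull parts form $O(W)$ non-nested families. Their cuts weigh $O(Wr|I|)$, which completes (c). ∎

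### 3.2 Ordering the history

Writes divide the columns into vertical *segments* of constant value. We divide the segments further into *fragments* and store one copy of the value for each fragment.

**Lemma 2.** *If there are $O(n)$ segments, they can be divided into $O(n)$ fragments and put in a linear order with the following property. For every node $I$ and row $v$, the fragments meeting $I\times\{v\}$ lie in $O(\log^*n)$ intervals of the order, each of length $O(|I|)$.*

*Proof.* Define a sequence backward by $W_\tau=\max(10^4,\log n+2)$ and $W_{t-1}=\max(10^4,\lceil5\log W_t\rceil)$, stopping at $W_1=10^4$. Let $\delta_0=1$ and $\delta_t=2^{1-W_t}$. Then
$$\tau=O(\log^*n),\qquad\sum_t1/W_t=O(1),\qquad\delta_{t-1}W_t^5=\Theta(1),\qquad\delta_\tau<1/n.$$

After stage $t$, every point $(i,v)$ has an *anchor* $a_t(i,v)$. This is either a node containing $i$ or a symbol $\infty$ regarded as lying above the root. Anchors are constant on fragments, and we maintain:

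$(\ast)$ For all $I$ and $v$, at most $\delta_t|I|$ points of $I\times\{v\}$ have $a_t\subseteq I$.

Initially the fragments are the segments and $a_0(i,v)=\{i\}$.

*Stage $t$.* For each fragment with anchor $J\ne\infty$ and first row $u$, make a mark $(J,u)$ of weight $1/\delta_{t-1}$. Apply Lemma 1 with $W=W_t$. Let a cut $(I,u)$ divide only those fragments whose anchor is contained in $I$. By $(\ast)$ it divides at most $\delta_{t-1}|I|$ of them. The number of fragments thus grows by a factor at most $1+1/W_t$, and is $O(n)$ after all stages.

A point with anchor $J\ne\infty$ is assigned the *band* $k=\lfloor\lambda(J,v)/W\rfloor$. If $k\le1$, its new anchor is $\infty$. Otherwise it is the highest ancestor of $J$ whose level in row $v$ is at least $(k-1)W$. By (a), this is a proper ancestor with level below $(k-1)W+1$. Anchors equal to $\infty$ do not change. Each new fragment lies in one rectangle of its old anchor, so bands and new anchors are constant on fragments.

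If the new anchor is contained in $I$, then $\lambda(I,v)<(k-1)W+1$, whereas $\lambda(i,v)\ge kW$. So (b) restores $(\ast)$. After stage $\tau$, every anchor is $\infty$.

*The order.* For a point $(i,v)$ and a node $I\ni i$, there is a unique $t$ with $a_{t-1}\subseteq I\subsetneq a_t$. The point's *label at $I$* is $(I,t,k,R)$, where $k$ is its band in stage $t$ and $R$ is the stage-$t$ rectangle of $I$ that contains it. Labels are constant on final fragments.

Sort the fragments lexicographically by their sequences of labels from the root to the leaf. Those sharing a prefix that ends at $I$ form an interval, which we call a *page* of $I$.

*A row meets few pages.* Fix $I$ and $v$. A point of $I\times\{v\}$ with label $(I,t,k,R)$ satisfies
$$(k-1)W_t\le\lambda(I,v)<(k+1)W_t\tag{5}$$
in stage $t$. So $k$ has at most two values for each $t$.

Given $t$ and $k$, the anchor $a_t$ is determined, since it lies above $I$. Together with $v$, it determines all later bands and anchors. These determine the labels at all ancestors of $I$. Thus $I\times\{v\}$ meets at most $2\tau$ pages.

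*Pages are short.* Consider a page whose last label is $(I,t,k,R)$. Each fragment that exists after stage $t$ contributes at most one final fragment to it. Indeed, two pieces separated in a stage $t'>t$ have different rectangles in their labels at the node $a_{t'-1}$, which lies above $I$.

The contributing stage-$t$ fragments lie in $R$, and at most $|I|$ of them start in its first row. Each of the others starts at the row of its own mark or at a stage-$t$ cut strictly below $I$. That mark or cut has level less than $(k+1)W_t$, which is at most $\lambda(R)+2W_t$ by (5).

A mark or cut of weight $x$ accounts for at most $\delta_{t-1}x$ fragments. By (c), the page has length at most $|I|+O(\delta_{t-1}W_t^5|I|)=O(|I|)$. ∎

### 3.3 Searching the history

The index may be too large by a polylogarithmic factor, which Section 3.4 removes.

**Lemma 3.** *There is an index of $n\log^{O(1)}Q$ entries, each of $O(\log Q)$ bits, that finds the position of the fragment containing a given point. For every $I$ and $v$, the searches for all points of $I\times\{v\}$ together touch only $O(1)$ ranges of $|I|\log^{O(1)}Q$ entries and $O\big(\log(2+\frac{\log Q}{h(I)+1})\big)$ further entries.*

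*Proof.* Call the first point of a fragment an *event*, and suppose there are at most $c_0n$ events. We define a tree of *boxes*, in which a box $I\times e$ has at most $c_0|I|$ events outside its first row. The root is the whole grid. For a child $J$ of $I$, the set $J\times e$ is a box if it obeys the bound. Otherwise we split it at the row of the median of these events, which gives two boxes that do.

Below a box of height $h$ there are at most $2^{h-h'}$ splits at height $h'$. Hence there are at most $(h+1)2^{h-h'}$ boxes at that height.

A *numbering* of a box assigns integer keys to its events. An integer $x$ *represents* $v$ if the events with key at most $x$ are exactly those in rows at most $v$. At the start, keys are row numbers and $x=v$.

Let $h_0=\lceil\log Q\rceil$ and $h_{j+1}=\lfloor3h_j/4\rfloor$. Step $j$ of a search takes place in a numbered box of height $\min(h_j,\log n)$. If $h_j=0$, the box lists its $O(1)$ fragments with their keys. Otherwise the step has two parts.

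1. *Shorten the keys.* A perfect hash table [10] stores the distinct high halves of the keys, with their ranks. If the high half of $x$ is present, replace every high half by its rank. If it is absent, discard every low half. In either case the new $x$ represents $v$, in one of two fixed new numberings. A key length $l$ becomes at most $l/2+h_j+O(1)$, so by induction step $j$ has keys of $O(h_j+1)$ bits.

2. *Descend.* Let $d$ be the drop in height to step $j+1$. If $d>0$, then $d\le h_j/4+1$ and the box has width at least $2^{3h_j/4}$. There are at most $2^{d+1}$ splits in these $d$ levels. A trie of degree $2^{\lceil h_j/4\rceil}$ and constant depth ranks $x$ among the keys of the splitting events. This rank selects a row of a table. The row points, in column order, to the next boxes for the $2^d$ descendant nodes.

The trie and table are stored for both new numberings and have $O(2^{h_j/2})$ entries. Together with the hash table they form a header whose size is linear in the width of the box. A step makes $O(1)$ probes.

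After the header we store, for each new numbering in turn, the structures for step $j+1$ in depth-first order of their boxes. There are $O(\log\log Q)$ steps, so the repeated doubling costs a factor $\log^{O(1)}Q$. By the count of boxes above, the structures under any box of width $w$ have total size $w\log^{O(1)}Q$.

Now fix $I$ and $v$. If $I$ is a leaf, there is one search and it makes $O(\log\log Q)$ probes. Otherwise let $j$ be the last step with $h_j\ge h(I)$. All the searches make the same $O(j+1)$ probes until they reach the table of step $j$, where they read consecutive entries. They then stay in the structures under the box of $I$ that contains row $v$. These are contiguous and have size $|I|\log^{O(1)}Q$. ∎

**Lemma 4.** *The fragments, their order and the index can be computed deterministically by $\log^{O(1)}Q$ sorts and scans of files of $n\log^{O(1)}Q$ bits.*

*Proof.* All $W_t$ and $1/\delta_{t-1}$ are polylogarithmic. So each stage has $n\log^{O(1)}Q$ marks, cuts and rectangles. We handle all nodes of one height together.

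The basic task is to evaluate $g_I$ on a set of disjoint intervals for each $I$. Expand the recursion downward, discarding intervals that contain no mark or cut in the relevant subtree, and then combine the values upward. The retained subproblems at one height are disjoint, so they are no more numerous than the marks and cuts. Each height takes $O(1)$ sorts and scans.

Atoms are found in $O(\log Q)$ such batches. To join two adjacent dyadic intervals of rows, merge the two atoms at their common boundary if the union has $g_I\le\mu$. Monotonicity preserves the other conditions, and intervals with $g_I=0$ are kept implicit. All runs are evaluated in $O(r^2)$ batches, and a greedy scan selects a maximal disjoint family. The second pass and the levels need $O(1)$ batches per height.

Anchors, labels, boxes, numberings, tries and tables are generated one height or step at a time by sorting. Their addresses are prefix sums of their sizes.

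The values $f$ and $g$ involve only sums and powers of nonnegative numbers. With $O(\log Q)$ bits we get any inverse polynomial relative error and detect zero exactly. This moves the thresholds in Lemma 1 by less than $1$, which its constants tolerate. Round increments of $\ell$ downward, with total error below $1$ on any path. Then (a) and (b) still hold, and (c) holds with $2W$ in place of $3W$. This is all that Lemma 2 uses.

Finally, the hash tables of [10] need functions from a universal family that have at most the expected number of collisions. Use the family in which output bit $j$ of a key $x$ is $\bigoplus_i z_{i+j}x_i$, and fix $z_0,z_1,\dots$ by conditional expectations. Suppose $z_0,\dots,z_m$ are fixed and two keys have highest differing bit $i$. The hash of their difference is determined in bits $j\le m-i$, and its other bits are independent and uniform. So one sort for each $i$ computes the expected numbers of collisions, for all tables at once. ∎

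### 3.4 How tiles are stored

A *tile* records the history of a node $I$ over at most $U+1$ consecutive versions, during which $I$ receives $O(|I|)$ writes. It is built from the initial values and the log of these writes, and it keeps the log. Its pointers are relative, so it can be moved by copying.

Fix a power of two $b=\Theta(\log^{c_1}U)$, where $c_1$ is large compared with the exponents in Lemmas 3 and 4. Nodes of width $b$ are called *strips*.

**Lemma 5.** *A tile of width $w$ can be stored in $O(w)$ consecutive words so that, in any one version, reading the cells of a node $D$ with $|D|\le B$ touches $O(F)$ distinct blocks. It can be built in $O(w)$ space with $O(1+(w/B)\log U)$ transfers.*

*Proof.* For the read bound we may assume $B<w$.

*Narrow tiles, $w\le b$.* Store the write times in sorted order and use their ranks as rows, so that $Q=O(w)$. Store the values in the order of Lemma 2, and pack the index of Lemma 3 into words. Since $\log^{O(1)}b=O(\log U)$, the index takes $O(w)$ words. The ranges used by $D$ take $O(|D|)$ words.

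A read first finds the rank of its version by binary search, which is the same for all of $D$. In total $O(\log b)$ blocks are touched. This is $O(F)$ because $B<b$. Lemma 4, applied to packed files, gives the construction bounds.

*Wide tiles, $w>b$.* Divide the history of each strip after every $b$ writes. This gives $O(w/b)$ narrow tiles, which we pad to a common size $O(b)$. Regard the strips as columns and the narrow tiles as segments of a grid with $Q=U+1$ rows. Apply Lemmas 2 and 3, and store a copy of the appropriate narrow tile for every fragment. The copies take $O(w)$ words, and so does the index, by the choice of $b$.

If $B<b$, all reads of $D$ make the same $O(\log\log U)$ probes in the outer index and reach the same narrow tile. The previous case then applies.

If $B\ge b$, we may assume $|D|=B$. The copies needed lie in $O(\log^*U)$ ranges of $O(B)$ words. The index contributes $O(1)$ such ranges and
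$$O\Big(\log\Big(2+\frac{\log U}{1+\log(B/b)}\Big)\Big)$$
further words. For $B\ge b^2$ this is $O(\log\log_BU)$. For $B<b^2$ it is $O(\log\log U)$, which is again $O(\log\log_BU)$.

To build the tile, sort the log by strip and time, and build the narrow tiles one after another in a common workspace. Lemma 4 costs $O(1+w/B)$ on the outer grid, by the choice of $b$. Then write out the copies with each word tagged by its destination, and sort. ∎

### 3.5 Global data structure

Time is divided into *epochs*. An epoch ends after $U$ writes, or just before a write that increases $U$. Let $L=\log U$. We keep the following.

- The present array $C$.
- An *archive* with one tile for each finished epoch, and a directory that points from each archived version to its tile.
- The *top tree*, an array of constant-size records for the nodes of $[0,U)$ in symmetric order. Each node holds at most one tile of the current epoch.
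- An *arena* containing those tiles.
- For each strip, a table with an entry for every node $J$ containing the strip. The entry is the latest closing time of a tile at or above $J$, or the start of the epoch if there is none.

The *closing time* of a tile is its last version. Closing times increase down every path. A tile begins where the nearest tile above it closes, or at the start of the epoch if there is no such tile. Each write of the epoch is in exactly one tile. Log entries include the overwritten value, so the initial values of a new tile can be recovered from the logs and $C$.

A tile at $J$ holds between $|J|$ and $O(|J|)$ writes. We measure the arena in units of $O(1)$ words, chosen so that a tile with $m$ writes fits in $m$ units. Let $\mathrm{mass}(I)$ be the number of writes in tiles at or below $I$, and let
$$\mathrm{need}(I)=\mathrm{mass}(I)+h(I)|I|/L.$$

Every node has a *region* of the arena. The root's region has size $2U$. To *lay out* $I$, place its tile at the start of its region. Follow it by a region of size $\mathrm{need}(J)+|J|/L$ for each child $J$, and lay out the children recursively. This uses exactly $\mathrm{need}(I)$ units. Fractional offsets are rounded down when tiles are placed, which keeps the tiles disjoint.

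### 3.6 Executing operations

**$\mathsf{Read}(i)$.** The answer is $C[i]$.

**$\textsf{Persistent-Read}(v,i)$.** If $v$ is archived, query the tile given by the directory. Cells beyond its width are zero. Otherwise, query the highest tile on the path to $i$ whose closing time is at least $v$. It is found by binary search in the table of the strip of $i$, followed if necessary by a walk through the lowest $O(\log b)$ nodes. If there is no such tile, return $C[i]$.

**$\mathsf{Write}(i,x)$.** Update $C$ and $V$. Walk up from $i$ to the first node $I$ whose need, counting the new write, fits in its region. Masses are computed by scanning records. The root always qualifies. Then *reconfigure* $I$:

1. Add the write to the tile at leaf $i$, creating that tile if necessary.
2. Find the maximal nodes $J\subseteq I$ that have at least $|J|$ writes in tiles strictly below them. For each, *merge* all tiles at or below $J$ into one tile at $J$ that closes now, and update the tables of the strips inside $J$.
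3. Lay out $I$.

When an epoch ends, merge all its tiles into one of width $U$ and append it to the archive. Then lay out an empty top tree.

**Lemma 6.** *The region of every node $J$ has size at most $3|J|$. Over $V$ writes, the reconfigured nodes have total width $O(V\log^2U)$, and the nodes at which merges occur have total width $O(V\log U)$.*

*Proof.* When $J$ is assigned a region, step 2 has left fewer than $2|J|$ writes strictly below its parent. The region therefore has size less than $2|J|+(h(J)+1)|J|/L\le3|J|$. All tiles at or below $J$ stay in this region, so $\mathrm{mass}(J)=O(|J|)$, as Lemma 5 requires.

An internal node $I$ is reconfigured only if a child $J$ has received more than $|J|/L$ writes since its region was assigned. That region is then assigned anew. Charge $O(L)$ to each of these writes. A write is charged at most once per height.

A merge in step 2 moves at least $|J|$ writes to a higher node, and a write moves up at most $L$ times. Finally, the epochs have total width $O(V+U)=O(V)$, since at most one epoch of each width ends early. ∎

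## 4 Analysis

### 4.1 Space usage

**Lemma 7.** *The structure occupies $O(V)$ words.*

*Proof.* The archive is linear in the total width of the epochs, which is $O(V)$. The directory has $O(V)$ entries. All other components, including the workspace, take $O(U)=O(V)$ words. ∎

### 4.2 Comments on memory allocation

The components are a constant number of arrays. We interleave them word by word, so that each can grow. This costs a constant factor in space and in the length of each range.

Any replacement strategy gives an upper bound on the cost with an ideal cache. We reserve half of the cache for $\textsf{Persistent-Read}$ and half for the other operations. In each half we imitate the replacement decisions of the ephemeral execution.

### 4.3 Analysis of Read

**Theorem 8.** *A sequence of $\mathsf{Read}$ operations with ephemeral cost $T(M,B)$ from an empty cache costs $O(T(M/c,B))$.*

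*Proof.* A block of $A$ corresponds to $O(1)$ blocks that hold the same cells of $C$. ∎

### 4.4 Analysis of Persistent-Read

**Lemma 9.** *Fix a state of the structure, a version $v$, and a block $D$ of $A$. The operations $\textsf{Persistent-Read}(v,i)$ for $i\in D$ together touch $O(F)$ distinct blocks.*

*Proof.* For an archived version, they read one directory entry and one tile, and Lemma 5 applies.

For the current epoch, the records of the nodes inside $D$ occupy a range of $O(B)$ words. So do the cells of $C$ and, by Lemma 6, the tiles at or below $D$. If $B\ge b$, so do the strip tables. If $B<b$, the binary search and the walk down to $D$ are common to all the reads, and they make $O(\log\log U)=O(F)$ probes.

If a tile above $D$ is selected, it is the same for every $i\in D$, and Lemma 5 applies to it. ∎

**Theorem 10.** *Let a sequence of $\textsf{Persistent-Read}$ operations have cost $T(M,B)$ from an empty cache when each version is a separate ordinary array. If $M\ge cFB$, its worst-case cost in our linear-space structure is*
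$$O\Big(T\Big(\frac{M}{cF},\,B\Big)\cdot\big(\log\log_BU+\log^*U\big)\Big).$$

*Proof.* Follow the ephemeral execution with cache size $M/(cF)$. While it holds a block of some version, hold the $O(F)$ corresponding blocks from Lemma 9. These fit in half of the cache. An ephemeral hit then costs nothing, and a miss costs $O(F)$. ∎

### 4.5 Analysis of Write

**Theorem 11.** *Let the $\mathsf{Read}$ and $\mathsf{Write}$ operations since initialization have ephemeral cost $T(M,B)$. Their total cost in our structure is*
$$O\Big(T(M/c,B)+\frac{V\log^2U}{B}\Big).$$

*Proof.* While the ephemeral execution holds a block $D$, hold its cells of $C$, its records, its region, and the tables of the strips inside it. These occupy $O(1)$ blocks. Also hold the first $O(B)$ words of the workspace and the ends of the archive and directory.

A write that reconfigures a node of width at most $B$ touches nothing else. Such writes, and all reads, cost $O(1)$ per ephemeral miss.

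Suppose a write reconfigures a node $I$ with $|I|>B$. Computing the masses on the way up costs $O(|I|/B)$, as a geometric sum. The tiles lie in the arena in depth-first order. So finding the merges, updating the tables, and copying the tiles through the workspace to their new places take a constant number of traversals, at cost $O(|I|/B)$. This also pays for reloading the moved regions that we were holding.

Merges of width at most $B$ are performed in the resident workspace during the traversal. A merge at a wider node $J$ costs $O((|J|/B)\log U)$ by Lemma 5. Ending an epoch is one such merge together with scans. Lemma 6 bounds the sum of these costs by $O(V\log^2U/B)$. ∎

## 5 Lower Bounds

Consider any deterministic cache-oblivious structure for the three primitives, with words of $\Theta(\log U)$ bits. Suppose that after $V$ writes it occupies the first $sV$ words, counting its registers. Its contents may be an arbitrary encoding of the history. We count the distinct blocks touched by a sequence of reads, which bounds its cost from an empty cache.

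The first lemma adapts a reduction known for the RAM (see [17]). It uses the following case of the theorem of Pătraşcu and Thorup [16]. If $n$ colored keys of $\frac32\log n$ bits are stored in $O(n)$ cells of $w=\Omega(\log n)$ bits, then deterministically finding the color of a predecessor takes $\Omega(\log(\log n/\log w))$ probes in the worst case.

**Lemma 12.** *For constant $s$ and every $B\le U$, there is a history in which a single $\textsf{Persistent-Read}$ touches $\Omega(\log\log_BU)$ blocks.*

*Proof.* Let $n\in\{U/2,U\}$ be a power of four. Write each of $n$ given keys as a high part $i<\sqrt n$ and a low part $y<n$. First write all $U$ cells, giving each cell $i<\sqrt n$ the color of the last key with high part below $i$. Then process the keys by increasing $y$, writing the color of each into its cell $i$.

A table of $n$ words maps each $y$ to the version reached after all keys with low part at most $y$. One table lookup and one persistent read now answer a predecessor query. Apply [16] with blocks as cells, so that $w=\Theta(B\log U)$. ∎

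**Lemma 13.** *For constant $s$ and every power of two $B_0$ with $4\le B_0\le U$, there are a history, a version $v$ and a block size $B\in[\sqrt{B_0},B_0]$ such that reading $A_v[0],\dots,A_v[B-1]$ touches $\Omega(\log^*B_0)$ blocks.*

*Proof.* We may assume that $B_0$ is large. Let $G=\lfloor\frac12\log B_0\rfloor$ and $B_g=B_0/2^g$. For $0\le a<G$, call the cells $[B_{a+1},B_a)$ *ring $a$*.

*The history.* First write zero to all $U$ cells. Then perform rounds $0,\dots,\rho-1$, where $\rho$ is a multiple of $2^G$. In each round divisible by $2^{G-a}$, overwrite ring $a$ with a *batch* of independent uniform words.

Let $X_a$ be all the words written to ring $a$ in this way. Their number is $N=\rho B_0/2^{G+1}$, the same for every $a$. Take the least $\rho$ with $GN\ge U$, so that $V\le2GN$.

A *$g$-scan* reads the cells $[0,B_g)$ as they were at the end of some round. Every scan is run from the final state of the structure. Suppose that every $g$-scan touches at most $\alpha$ blocks of size $B_g$, for all $g<G$ and all data.

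*A gap in popularity.* The *load* of a block of size $B_g$ is the number of $g$-scans that touch it, divided by $2^{G-g}$. Define
$$\varepsilon=\frac1{32s},\qquad x_1=1,\qquad x_{j+1}=\big\lceil4\alpha\,\varepsilon^{-\alpha}\,2^{20\alpha x_j}\big\rceil.$$
A scan is *dirty for $j$* if it touches a block with load in $[1/x_{j+1},1/x_j)$. It is dirty for at most $\alpha$ values of $j$. So we can fix $j\le16\alpha$ such that the expected fractions $u_g$ of dirty $g$-scans satisfy $\sum_{g<G}u_g\le G/16$.

Put $z=20\alpha x_j$. We show that $z\le G/2$ is impossible.

Call a block *popular* if its load is at least $1/x_j$. The loads of the blocks of size $B_g$ sum to at most $\alpha\rho2^{g-G}$. Hence the popular ones hold at most $2\alpha x_jN$ words. Their number, addresses and contents can be described in $5\alpha x_jN=zN/4$ words.

*What a sample reveals.* Sample each block of size $B_g$ independently with probability $\varepsilon$, and let $Y_g$ be the contents of the sample. Entropy $H$ is measured in words and is always conditioned on the sampled positions.

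Let $g\le G-z$, and consider a batch of a ring $a\in[g,g+z)$. It is read by at least $2^{G-g-z}$ of the $g$-scans. Suppose that at least half of these are not dirty. Each unpopular block of such a scan is touched by fewer than $2^{G-g}/x_{j+1}$ scans.

Either one of these scans touches only popular blocks, or we can greedily choose at least
$$\frac{x_{j+1}2^{-z}}{2\alpha}\ge2\varepsilon^{-\alpha}$$
of them with disjoint sets of unpopular blocks. Each such set is wholly sampled with probability at least $\varepsilon^\alpha$, independently of the others. So with probability at least $1-e^{-2}>3/4$, some scan that reads the batch touches only popular and sampled blocks. In each ring, the expected fraction of batches that fail our supposition is at most $2u_g$.

Given $Y_g$, we can therefore encode $X_g,\dots,X_{g+z-1}$ as follows. First describe the popular blocks. The decoder simulates every $g$-scan and abandons it if it reaches an unknown block. Then list the batches that remain unknown. This gives
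$$H(X_g,\dots,X_{g+z-1}\mid Y_g)\le\big(\tfrac14+\tfrac14+2u_g\big)zN.$$
Since the $X_a$ are independent, the symmetry of mutual information gives
$$H(Y_g\mid X_{\ge g+z})-H(Y_g\mid X_{\ge g})\ge\big(\tfrac12-2u_g\big)zN.\tag{6}$$

*Adding over block sizes.* Sampling the two halves of a block independently cannot give less entropy than sampling them together. To see this, fix the other sampled positions. Let $\phi(S)$ be the conditional entropy of the sample when the set $S\subseteq\{1,2\}$ of halves is included. The change is
$$\varepsilon(1-\varepsilon)\big(\phi(\{1\})+\phi(\{2\})-\phi(\emptyset)-\phi(\{1,2\})\big),$$
which is nonnegative by submodularity. Repeating this step shows that $H(Y_{g+z}\mid X_{\ge g+z})\ge H(Y_g\mid X_{\ge g+z})$.

Let $\Phi_g=H(Y_g\mid X_{\ge g})$. By (6), $\Phi_{g+z}-\Phi_g\ge(\frac12-2u_g)zN$. Also $0\le\Phi_g\le\varepsilon sV=V/32$. If $z\le G/2$, summing over $g=0,\dots,G-z$ gives
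$$\frac{zV}{32}\ge\Big(\frac G4-\frac G8\Big)zN\ge\frac{zV}{16},$$
a contradiction.

Thus $G<40\alpha x_{16\alpha}$. We have $\log^*x_2\le\log^*(\alpha s)+O(1)$, and every further step of the recurrence adds $O(1)$ to $\log^*x_j$. Hence $\log^*B_0\le O(\alpha)+\log^*s$. ∎

**Theorem 14.** *Consider any deterministic cache-oblivious partially persistent array that uses $O(V)$ space. For all powers of two $4\le B_0\le U$, there are a block size $B\in[\sqrt{B_0},B_0]$, a history, and a sequence of reads of one version whose ephemeral cost is $1$ and whose persistent cost is*
$$\Omega(\log\log_BU+\log^*U).$$

*Proof.* Throughout $[\sqrt{B_0},B_0]$, the quantity $\log\log_BU$ varies by only a constant factor. If $\log\log_{B_0}U\ge\log^*U$, apply Lemma 12. Otherwise $\log B_0\ge\log U/2^{\log^*U}$, so $\log^*B_0=\Omega(\log^*U)$, and Lemma 13 applies. ∎

The overhead in Theorem 10 therefore cannot be asymptotically improved on any range $[\sqrt{B_0},B_0]$ of block sizes.
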